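\documentclass[11pt,leqno,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\og}{\overline\gamma}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{A short proof of the Gibbs-non-Gibbs transition\\
for mean-field interacting Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let real-valued spins start from a mean-field Gibbs measure and move as
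independent Brownian motions. Den Hollander, Redig and van Zuijlen proved
that a magnetisation is good precisely when an associated rate function has
a single global minimiser, and that Gibbsianness is lost at a crossover time
determined by the second difference quotient of the potential. We give a
short and self-contained proof. It rests on an exact identity: given the
other spins, the first spin is an affine function of the initial
magnetisation plus an independent Gaussian variable. What remains is one
Laplace estimate and the intermediate value theorem. At positive times the
potential need not be differentiable.
\end{abstract}

\section{Introduction and main results}

\subsection{Background}

A stochastic dynamics can destroy the Gibbs property, by making the
conditional law of one spin discontinuous in the other spins. Van Enter,
Fern\'andez, den Hollander and Redig found this effect in the Ising model
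\cite{EFHR02}, and later proposed to explain it by a competition between
\emph{optimal histories} of the conditioned system \cite{EFHR10}. In
mean-field models the conditioning is on the magnetisation. The Curie-Weiss
model was analysed by K\"ulske and Le Ny \cite{KL07}, Ermolaev and K\"ulske
\cite{EK10}, and Fern\'andez, den Hollander and Mart\'inez \cite{FHM13}. For
compact spin spaces and continuously differentiable interactions, K\"ulske
and Opoku \cite{KO08} showed that uniqueness of the minimisers of a
constrained rate function is sufficient for Gibbsianness.

For Brownian dynamics, Redig and Wang \cite{RW12} computed the optimal
histories in a number of examples. The complete classification is due to den
Hollander, Redig and van Zuijlen \cite{HRZ15}. Kraaij, Redig and van Zuijlen
\cite{KRZ21} subsequently related uniqueness of optimal histories to
differentiability of the time-evolved rate function, for more general
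dynamics. For the link with the conditional law of a single spin they refer
to \cite{HRZ15}, which contains the only proof of this link for the present
model that we know of.

The purpose of this paper is to reprove the three main results of
\cite{HRZ15}. The proof given there integrates over the initial value of the
\emph{first spin}. This produces increments of the potential, magnified by
the number of spins, inside a Laplace integral, and controlling these takes
most of the work. We integrate over the initial \emph{magnetisation}
instead. Once that is fixed the potential is a constant, and the system is
exactly Gaussian.

\subsection{Outline}

Section~\ref{s:model} introduces the model and the exact identity, and treats
time $0$. Section~\ref{s:dyn} identifies the good magnetisations at positive
times, and Section~\ref{s:unique} the crossover time. Examples and comments
follow in Sections~\ref{s:ex}--\ref{s:disc}. The proofs are in
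Sections~\ref{s:formula}--\ref{s:convex}. They use no result from the papers
cited above.

\subsection{Mean-field Gibbs measures and their single-spin kernels}
\label{s:model}

In this section we recall the setting (Definition~\ref{d:good}), give a
formula for the conditional law of the first spin (Lemma~\ref{l:formula}),
and apply it at time $0$ (Theorem~\ref{t:zero}).

Write $\cN(v,A)$ for the normal law with mean $v$ and covariance $A$, and
$m_n(x)=\frac1n\sum_{i=1}^n x_i$ for the \emph{magnetisation} of
$x\in\R^n$. Throughout, the \emph{potential} $V\colon\R\to[0,\infty)$ is
Borel measurable. The laws of the $n$ spins at times $0$ and $t$ are
\begin{equation}
\mu_{n,0}(\mathrm{d}x)=\frac{1}{Z_n}\,e^{-nV(m_n(x))}\,\cN(0,I_n)(\mathrm{d}x),
\qquad
\mu_{n,t}=\mu_{n,0}*\cN(0,tI_n),
\end{equation}
where $Z_n$ normalises. For $n\ge2$, let $\gamma_{n,t}(v,\cdot)$ be the
conditional law under $\mu_{n,t}$ of the first spin given that the other
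spins equal $v\in\R^{n-1}$, in the version that is weakly continuous in $v$.
There is at most one such version, because the law of the other spins has
full support. Lemma~\ref{l:formula} shows that it exists and has the form
$\gamma_{n,t}(v,\cdot)=\og_{n,t}(m_{n-1}(v),\cdot)$.

\begin{definition}[\cite{KL07}, \cite{HRZ15}]
\label{d:good}
Let $t\ge0$. A magnetisation $\alpha\in\R$ is \emph{good} at time $t$ if
there is a probability measure $\gamma_\alpha$ such that
$\og_{n,t}(\alpha_n,\cdot)\to\gamma_\alpha$ weakly whenever
$\alpha_n\to\alpha$. Otherwise it is \emph{bad}. If no magnetisation is bad
at time $t$, then $(\mu_{n,t})_n$ is \emph{sequentially Gibbs}.
\end{definition}

Suppressing the dependence on $t$, put
\begin{equation}
a_n(\alpha)=\frac{n-1}{n}\,\frac{\alpha}{1+t},
\qquad
\tau_n=\frac{t+1/n}{1+t},
\end{equation}
and let $R_n(\alpha)$ be a random variable with density proportional to
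\begin{equation}
\label{e:R}
r\mapsto\exp\Big(-n\Big[V(r)+\frac{(r-a_n(\alpha))^2}{2\tau_n}\Big]\Big).
\end{equation}
We will see that $R_n(\alpha)$ is distributed as the magnetisation at time
$0$, given that spins $2,\dots,n$ have magnetisation $\alpha$ at time $t$.

\begin{lemma}
\label{l:formula}
Let $n\ge2$ and $t\ge0$. The kernel $\gamma_{n,t}$ exists, and
$\gamma_{n,t}(v,\cdot)=\og_{n,t}(m_{n-1}(v),\cdot)$, where
$\og_{n,t}(\alpha,\cdot)$ is the law of
\begin{equation}
\label{e:formula}
\frac{R_n(\alpha)-a_n(\alpha)}{\tau_n}+\sqrt{\frac{t}{\tau_n}}\;\xi,
\end{equation}
with $\xi$ standard normal and independent of $R_n(\alpha)$.
\end{lemma}

This lemma and the following theorem, which is the first main result of
\cite{HRZ15}, are proved in Section~\ref{s:formula}.

\begin{theorem}
\label{t:zero}
\begin{enumerate}
\item[{\rm(a)}]
$\og_{n,0}(\alpha,\cdot)$ has density proportional to
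$x\mapsto e^{-nV(\frac{n-1}{n}\alpha+\frac xn)}e^{-x^2/2}$.
\item[{\rm(b)}]
If $V$ is $C^1$ near $\alpha$ and $\alpha_n\to\alpha$, then
$\og_{n,0}(\alpha_n,\cdot)\to\cN(-V'(\alpha),1)$ in total variation.
\item[{\rm(c)}]
If $V$ is $C^1$ on $\R$, then $(\mu_{n,0})_n$ is sequentially Gibbs.
\end{enumerate}
\end{theorem}

\subsection{Good magnetisations at positive times}
\label{s:dyn}

In this section we describe the limits of $R_n$ (Lemma~\ref{l:limits}) and
read off which magnetisations are good (Theorem~\ref{t:good}).

For $t>0$ and $\alpha\in\R$, let $K_\alpha$ be the set of global minimisers of
\begin{equation}
\label{e:I}
I_{t,\alpha}(r)=V(r)+\frac{r^2}{2}+\frac{(r-\alpha)^2}{2t}
\qquad(r\in\R).
\end{equation}
Up to an additive constant, this is the rate function considered in
\cite{HRZ15}. If $V$ is continuous, then $K_\alpha$ is non-empty and compact,
since $I_{t,\alpha}(r)\to\infty$ as $|r|\to\infty$. The next lemma is proved
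in Section~\ref{s:limits}.

\begin{lemma}
\label{l:limits}
Let $V$ be continuous, $t>0$ and $\alpha\in\R$.
\begin{enumerate}
\item[{\rm(a)}]
If $\alpha_n\to\alpha$, then $\dist(R_n(\alpha_n),K_\alpha)\to0$ in
probability.
\item[{\rm(b)}]
Let $q_-=\min K_\alpha$ and $q_+=\max K_\alpha$. There are sequences
$\alpha_n^\pm\to\alpha$ such that $R_n(\alpha_n^\pm)\to q_\pm$ in
probability.
\end{enumerate}
\end{lemma}

The second main result of \cite{HRZ15} is the following theorem, which is
stated there for continuously differentiable $V$.

\begin{theorem}
\label{t:good}
Let $V$ be continuous and $t>0$.
\begin{enumerate}
\item[{\rm(a)}]
A magnetisation $\alpha$ is good at time $t$ if and only if $I_{t,\alpha}$
has exactly one global minimiser $q$.
\item[{\rm(b)}]
In that case $\gamma_\alpha=\cN\big(q+\frac{q-\alpha}{t},\,1+t\big)$. If $V$
is differentiable at $q$, then this is $\cN(-V'(q),1+t)$.
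\item[{\rm(c)}]
$(\mu_{n,t})_n$ is sequentially Gibbs if and only if $I_{t,\alpha}$ has
exactly one global minimiser for every $\alpha\in\R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\alpha_n\to\alpha$ and that $R_n(\alpha_n)\to q$ in
probability. Since $a_n(\alpha_n)\to\frac{\alpha}{1+t}$ and
$\tau_n\to\frac{t}{1+t}$, formula \eqref{e:formula} gives
\begin{equation}
\label{e:limit}
\og_{n,t}(\alpha_n,\cdot)\to\cN\Big(q+\frac{q-\alpha}{t},\,1+t\Big)
\quad\text{weakly}.
\end{equation}
If $K_\alpha=\{q\}$, then by Lemma~\ref{l:limits}(a) this applies to every
sequence $\alpha_n\to\alpha$, so $\alpha$ is good. If $q_-<q_+$, then the two
sequences of Lemma~\ref{l:limits}(b) give limits in \eqref{e:limit} with
different means, so $\alpha$ is bad. Finally, if $V'(q)$ exists, then
$I_{t,\alpha}'(q)=0$, which reads $q+\frac{q-\alpha}{t}=-V'(q)$. This proves
(a) and (b), and (c) follows from (a).
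\end{proof}

\subsection{Uniqueness of minimisers and the crossover time}
\label{s:unique}

In this section we express uniqueness of the minimisers in terms of $V$
(Theorem~\ref{t:cross}). The \emph{second difference quotient} of
$f\colon\R\to\R$ is
\begin{equation}
\Phi_2f(x,y,z)=\frac{1}{z-x}
\Big(\frac{f(z)-f(y)}{z-y}-\frac{f(y)-f(x)}{y-x}\Big)
\qquad(x<y<z).
\end{equation}
An inequality such as $\Phi_2f>c$ is meant to hold for all $x<y<z$. The
following theorem contains the third main result of \cite{HRZ15}, and is
proved in Section~\ref{s:convex}.

\begin{theorem}
\label{t:cross}
\begin{enumerate}
\item[{\rm(a)}]
Let $V$ be lower semicontinuous and $t>0$. Then $I_{t,\alpha}$ has more than
one global minimiser for some $\alpha\in\R$ if and only if
$\Phi_2V(x,y,z)\le-\frac{1+t}{2t}$ for some $x<y<z$.
\item[{\rm(b)}]
For every potential $V$ there is a $t_c\in[0,\infty]$ such that
$(\mu_{n,t})_n$ is sequentially Gibbs when $0<t<t_c$, and is not when
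$t>t_c$.
\item[{\rm(c)}]
Let $V$ be continuous and $t>0$. Then $(\mu_{n,t})_n$ is sequentially Gibbs
if and only if $\Phi_2V>-\frac{1+t}{2t}$. Hence, with $\kappa=-\inf\Phi_2V$,
\begin{equation}
\label{e:tc}
t_c=\begin{cases}
\infty & \text{if }\kappa\le\frac12,\\
(2\kappa-1)^{-1} & \text{if }\frac12<\kappa<\infty,\\
0 & \text{if }\kappa=\infty.
\end{cases}
\end{equation}
In the middle case, $(\mu_{n,t_c})_n$ is sequentially Gibbs if and only if
the infimum of $\Phi_2V$ is not attained.
\end{enumerate}
\end{theorem}

\subsection{Examples}
\label{s:ex}

\begin{example}{\bf [A double well]}
\label{x:well}
If $V$ is $C^2$, then $\kappa=-\frac12\inf V''$, because $\Phi_2V\ge-c$ and
$V''\ge-2c$ both say that $V(r)+cr^2$ is convex. Take
$V(r)=(r^2-a^2)^2-\frac12r^2+C$, with $a>0$ and $C$ large. Then
$\kappa=2a^2+\frac12$ and $t_c=1/(4a^2)$. This is the bifurcation time found
in \cite[Section 3.1]{RW12}.
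\end{example}

\begin{example}{\bf [Potentials with a corner]}
For $V(r)=|r|$ the system is not sequentially Gibbs at time $0$
\cite[Section 1.7]{HRZ15}. But $V$ is convex, so by
Theorem~\ref{t:cross}(c) it is sequentially Gibbs at every $t>0$. For
$V(r)=\big||r|-1\big|$ we have
$\Phi_2V(-\epsilon,0,\epsilon)=-1/\epsilon$ for $0<\epsilon<1$, and so
$t_c=0$.
\end{example}

\subsection{Discussion}
\label{s:disc}

{\bf 1.}
Lemma~\ref{l:formula} is the source of the simplification. In \cite{HRZ15}
the kernel is written in terms of weights $g_{n,t}$ that contain the factor
$\exp(-n[V(r+\frac{s-r}{n})-V(r)])$. These weights need an integrable
majorant and a pointwise limit, which are obtained from two preparatory
lemmas and a three-step estimate, carried out for the unique and for the
non-unique case. In \eqref{e:formula} there are no such weights, and
convergence in probability of $R_n$ is all that is needed. Likewise,
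Lemma~\ref{l:convex} below replaces the seven lemmas on difference quotients
and supporting points in \cite[Section 5]{HRZ15}. The longer argument does
give one extra piece of information, which the theorems do not require: for
$C^1$ potentials, the extreme minimisers are selected by the explicit
sequences $\alpha\pm n^{-1/2}$.

\medskip\noindent
{\bf 2.}
The ingredients are classical. Lemma~\ref{l:formula} is a Gaussian
regression, in the spirit of the Hubbard-Stratonovich transformation, and
Lemma~\ref{l:limits}(a) is Laplace's method. Selecting a minimiser by
approaching $\alpha$ from one side is the usual mechanism for badness
\cite{EK10}, \cite{RW12}, \cite{HRZ15}, and a diagonal argument like ours
proves \cite[Lemma 1.3]{HRZ15}. The statement of Lemma~\ref{l:convex} is
known in much greater generality, see Volle and Hiriart-Urruty \cite{VH12}.
Our proof of it tilts until two minima have equal depth, as in Maxwell's
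construction and in an example in \cite[Section 3.3]{RW12}.

\medskip\noindent
{\bf 3.}
Theorem~\ref{t:good} can also be read in terms of histories. By the
Cauchy-Schwarz inequality, the minimisers of
$V(\phi(0))+\frac12\phi(0)^2+\frac12\int_0^t\dot\phi(s)^2\dd s$ subject to
$\phi(t)=\alpha$ are the straight lines from the points of $K_\alpha$ to
$\alpha$. The path large deviation principle in the intermezzo of
\cite{HRZ15} plays no role in the main results, and we do not reprove it.

\medskip\noindent
{\bf 4.}
In the arXiv version of \cite{HRZ15}, the corollary in Section 1.6 gives
$(\kappa-\frac12)^{-1}$ for the crossover time. Solving
$\kappa=\frac{1+t}{2t}$ gives half of this value, as in \eqref{e:tc} and
Example~\ref{x:well}. The criterion $\Phi_2V>-\frac{1+t}{2t}$ is not
affected.

\section{Proof of Lemma~\ref{l:formula} and Theorem~\ref{t:zero}}
\label{s:formula}

\begin{proof}[Proof of Lemma~\ref{l:formula}]
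Let $X_i$ and $Y_i$ be the values of spin $i$ at times $0$ and $t$, and put
$M=m_n(X)$ and $Y'=(Y_2,\dots,Y_n)$. The law of $(X,Y)$ is
$\bP=Z_n^{-1}e^{-nV(M)}\,\bP_0$, where under $\bP_0$ the pairs $(X_i,Y_i)$ are
independent centred Gaussian vectors with $\Var X_i=\Cov(X_i,Y_i)=1$ and
$\Var Y_i=1+t$. Define
\begin{equation}
D=M-a_n(m_{n-1}(Y'))
=\frac1n\Big[X_1+\sum_{i=2}^n\Big(X_i-\frac{Y_i}{1+t}\Big)\Big],
\qquad
G=Y_1-\frac{D}{\tau_n}.
\end{equation}
Under $\bP_0$, both $D$ and $Y_1$ are uncorrelated with $Y'$, and
\begin{equation}
\Var D=\frac{1}{n^2}\Big(1+\frac{(n-1)t}{1+t}\Big)=\frac{\tau_n}{n},
\qquad
\Cov(Y_1,D)=\frac1n.
\end{equation}
Hence $\Cov(G,D)=0$ and $\Var G=1+t-\frac{1}{n\tau_n}=\frac{t}{\tau_n}$.
Being jointly Gaussian and uncorrelated, $G$, $D$ and $Y'$ are independent
under $\bP_0$. In particular, $G$ is independent of $(M,Y')$, and given
$Y'=v$ with $m_{n-1}(v)=\alpha$, the law of $M$ is
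$\cN(a_n(\alpha),\tau_n/n)$.

The density of $\bP$ with respect to $\bP_0$ is a function of $M$ alone. So
under $\bP$ the variable $G$ still has law $\cN(0,t/\tau_n)$ and is still
independent of $(M,Y')$, while the conditional law of $M$ is reweighted by
$e^{-nV}$ and becomes the law of $R_n(\alpha)$. Since $Y_1=D/\tau_n+G$, the
law of \eqref{e:formula} is a version of the conditional law of $Y_1$ given
$Y'=v$. It is weakly continuous in $\alpha$, because $0<e^{-nV}\le1$ and the
density of $\cN(a,\tau_n/n)$ is $L^1$-continuous in $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:zero}]
For $t=0$ we have $\tau_n=1/n$, and (a) is Lemma~\ref{l:formula} after the
substitution $r=a_n(\alpha)+x/n$. For (b), choose $\delta>0$ such that $V$ is
$C^1$ on $[\alpha-2\delta,\alpha+2\delta]$, and let $C$ bound $|V'|$ and
$V/\delta$ on this interval. Then
\begin{equation}
V(a)-V(a+h)\le C|h|\qquad(|a-\alpha|\le\delta,\ h\in\R),
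\end{equation}
by the mean value theorem if $|h|\le\delta$, and by $V\ge0$ otherwise. With
$a_n=\frac{n-1}{n}\alpha_n$, the density of $\og_{n,0}(\alpha_n,\cdot)$ is
proportional to $e^{n[V(a_n)-V(a_n+x/n)]-x^2/2}$. For large $n$ this function
is at most $e^{C|x|-x^2/2}$, and by the mean value theorem it tends pointwise
to $e^{-xV'(\alpha)-x^2/2}$. Therefore it converges in $L^1$, which gives (b)
and hence (c).
\end{proof}

\section{Proof of Lemma~\ref{l:limits}}
\label{s:limits}

\begin{proof}[Proof of Part {\rm(a)}]
Put $a=\frac{\alpha}{1+t}$, $\tau=\frac{t}{1+t}$ and
\begin{equation}
J_n(r)=V(r)+\frac{(r-a_n(\alpha_n))^2}{2\tau_n},
\qquad
J(r)=V(r)+\frac{(r-a)^2}{2\tau}.
\end{equation}
Then $R_n(\alpha_n)$ has density proportional to $e^{-nJ_n}$, and $J$ differs
from $I_{t,\alpha}$ by a constant. The difference $J_n-J$ is a polynomial of
degree at most two whose coefficients tend to $0$, and $1+r^2$ is bounded by
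a multiple of $1+J(r)$. Hence
\begin{equation}
\label{e:close}
|J_n-J|\le\epsilon_n(1+J)\quad\text{on }\R,\qquad\text{with }\epsilon_n\to0.
\end{equation}

Fix $\delta>0$, and let $A=\{r\colon\dist(r,K_\alpha)\ge\delta\}$ and
$c=\min J$. Since $J$ is continuous and tends to infinity at infinity, there
is an $\eta>0$ such that
\begin{equation}
\label{e:gap}
J\ge c+4\eta\ \text{ on }A,
\qquad
B=\{J\le c+\eta\}\ \text{ has Lebesgue measure }|B|>0.
\end{equation}
By \eqref{e:close}, for large $n$ we have $J_n\ge c+3\eta$ on $A$ and
$J_n\le c+2\eta$ on $B$. As $\int_\R e^{-J_n}\le\sqrt{2\pi\tau_n}$, it
follows that
\begin{equation}
\bP\big(R_n(\alpha_n)\in A\big)
\le\frac{\int_Ae^{-nJ_n}}{\int_Be^{-nJ_n}}
\le\frac{e^{-(n-1)(c+3\eta)}\sqrt{2\pi\tau_n}}{e^{-n(c+2\eta)}\,|B|}
=O(e^{-n\eta}).
\end{equation}
This proves (a).
\end{proof}

\begin{proof}[Proof of Part {\rm(b)}]
Let $\beta>\alpha$ and $r\in K_\beta$. Adding the inequalities
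$I_{t,\alpha}(q_+)\le I_{t,\alpha}(r)$ and
$I_{t,\beta}(r)\le I_{t,\beta}(q_+)$ gives $(\beta-\alpha)(r-q_+)\ge0$. Thus
$K_\beta\subset[q_+,\infty)$. Applying (a) to the constant sequences
$\beta=\alpha+\frac1k$, we find integers $N_1<N_2<\cdots$ such that
\begin{equation}
\label{e:diag}
\bP\Big(R_n\big(\alpha+\tfrac1k\big)\le q_+-\tfrac1k\Big)\le\tfrac1k
\qquad(n\ge N_k).
\end{equation}
Put $\alpha_n^+=\alpha+\frac1k$ for $N_k\le n<N_{k+1}$, and
$\alpha_n^+=\alpha$ for $n<N_1$. Then $\alpha_n^+\to\alpha$. For each
$\delta>0$, the probability that $R_n(\alpha_n^+)\le q_+-\delta$ tends to $0$
by \eqref{e:diag}, and the probability that $R_n(\alpha_n^+)\ge q_++\delta$
tends to $0$ by (a). The construction of $\alpha_n^-$ is symmetric.
\end{proof}

\section{A convexity lemma: proof of Theorem~\ref{t:cross}}
\label{s:convex}

Section~\ref{s:one} contains one lemma, from which Parts (a) and (c) follow
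in Section~\ref{s:ac}. Section~\ref{s:b} treats Part (b), which needs an
extra remark only when $V$ is discontinuous.

\subsection{A preparatory lemma}
\label{s:one}

\begin{lemma}
\label{l:convex}
Let $F\colon\R\to[0,\infty]$ be lower semicontinuous and finite almost
everywhere, with $F(r)/|r|\to\infty$ as $|r|\to\infty$. Then
$r\mapsto F(r)-hr$ has exactly one global minimiser for every $h\in\R$ if and
only if $F$ is finite and strictly convex.
\end{lemma}

\begin{proof}
By the assumptions, $F(r)-hr$ attains a finite minimum on $\R$ and on every
closed half-line. If $F$ is strictly convex, then the minimiser is unique.

Conversely, suppose that the global minimiser is unique for every $h$. Fix
$y\in\R$ and put
\begin{equation}
L(h)=\min_{r\le y}\big[F(r)-h(r-y)\big],
\qquad
U(h)=\min_{r\ge y}\big[F(r)-h(r-y)\big].
\end{equation}
Both functions are finite and concave, hence continuous. As $h\to\infty$ we
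have $L(h)\ge0$ and $U(h)\to-\infty$, and as $h\to-\infty$ the roles are
reversed. So $L(h)=U(h)$ for some $h$. For this $h$ the unique global
minimiser lies in both half-lines, and therefore equals $y$. Thus
$F(y)<\infty$ and $F(r)>F(y)+h(r-y)$ for all $r\ne y$. Since $y$ was
arbitrary, $F$ is finite, and
$\frac{F(y)-F(x)}{y-x}<\frac{F(z)-F(y)}{z-y}$ whenever $x<y<z$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:cross}(a) and (c)}
\label{s:ac}

Let $F_t(r)=V(r)+\frac{1+t}{2t}r^2$. Then $I_{t,\alpha}(r)$ equals
$F_t(r)-\frac{\alpha}{t}r$ plus a constant, and
$\Phi_2F_t=\Phi_2V+\frac{1+t}{2t}$. Strict convexity of $F_t$ means that
$\Phi_2F_t>0$, so (a) is Lemma~\ref{l:convex} for $F=F_t$.

The criterion in (c) follows from (a) and Theorem~\ref{t:good}(c). It holds
if $\kappa<\frac12+\frac1{2t}$ and fails if $\kappa>\frac12+\frac1{2t}$. In
the case of equality it holds precisely when $\inf\Phi_2V$ is not attained.
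This gives the rest of (c). \qed

\subsection{Proof of Theorem~\ref{t:cross}(b)}
\label{s:b}

For continuous $V$ the claim is contained in (c). In general we must allow
for the fact that $\mu_{n,t}$ does not see changes of $V$ on null sets.
Define
\begin{equation}
V_*(r)=\sup_{O\ni r}\ \essinf_{O}V\ \in[0,\infty],
\end{equation}
where $O$ runs through the open intervals with rational endpoints. Then $V_*$
is lower semicontinuous. Since there are only countably many $O$, we have
$V_*\le V$ almost everywhere. Moreover, if $V_*(q)<\infty$ and $\eta>0$, then
$V<V_*(q)+\eta$ on a subset of positive measure of every neighbourhood
of $q$.

Now define $I_{t,\alpha}$, $K_\alpha$ and $F_t$ with $V_*$ in place of $V$.
The set $K_\alpha$ is again non-empty and compact. In the proof of
Lemma~\ref{l:limits}(a), keep $J_n$ and $J$ as they are, and let $c$ be the
minimum of $J_*(r)=V_*(r)+(r-a)^2/(2\tau)$. Continuity was used only for
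\eqref{e:gap}. By lower semicontinuity, $J_*\ge c+4\eta$ on $A$ for some
$\eta>0$. Hence $J\ge c+4\eta$ almost everywhere on $A$, which is enough. The
last property of $V_*$, at a point $q\in K_\alpha$, gives $|B|>0$. So
Lemma~\ref{l:limits}(a) remains true, and Lemma~\ref{l:limits}(b) and
Theorem~\ref{t:good}(a),(c) follow from it exactly as before.

By Lemma~\ref{l:convex}, $(\mu_{n,t})_n$ is therefore sequentially Gibbs if
and only if $F_t$ is finite and strictly convex. If this holds at time $t$,
then it holds at every $s\in(0,t)$, because
$F_s(r)=F_t(r)+(\frac1{2s}-\frac1{2t})r^2$. Take $t_c$ to be the supremum of
the times $t>0$ at which it holds, and $t_c=0$ if there are none. \qed

\end{document}
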